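# A one-particle proof of the heat production theorems for free lattice fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bru, de Siqueira Pedra and Hertling proved that the heat produced by an electromagnetic field in a free lattice Fermi gas, defined as a relative entropy, equals the increase of internal energy. They also expanded it in multi-commutators and bounded its Taylor coefficients in the field strength by the volume of the field. We derive all of this from one Dyson series in the one-particle space and two differentiations of a trace. The proof uses no modular theory, unbounded derivations, trees or propagation estimates, and it removes the small-field restriction. We also give a short independent proof of their tree-decay bounds.

## 1. Setting and results

We use the model and definitions of [1].

**One particle.** Let $(e_x)$ be the standard basis of $\ell^2(\mathbb Z^d)$. Write $X_{xy}=\langle e_x,Xe_y\rangle$, and let $\|X\|_1$ be the trace norm. Let $J$ be the adjacency operator of $\mathbb Z^d$ and $V$ any bounded real potential (called $\lambda V_\omega$ in [1]). For $\beta>0$ put
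$$h=2d-J+V,\qquad f=(1+e^{\beta h})^{-1},\qquad \alpha_s(X)=e^{ish}Xe^{-ish}.$$

The vector potential $\mathbf A:\mathbb R\times\mathbb R^d\to\mathbb R^d$ is a smooth compactly supported function, possibly multiplied by the indicator of a spatial cube. Fix $t_0<t_1$ and $R\ge1$ such that it vanishes outside $[t_0,t_1]\times[-R,R]^d$, and put $T=t_1-t_0$. For a scale $l>0$, a field strength $\eta$ and $|x-y|=1$, set
$$\theta_{xy}(s)=\int_0^1\mathbf A\Big(s,\frac{x+u(y-x)}{l}\Big)\cdot(y-x)\,du,\qquad (w_s)_{xy}=1-e^{-i\eta\theta_{xy}(s)}.$$
All other entries of $w_s$ are zero. Thus $w_s$ has finite rank, and it is self-adjoint for real $\eta$. For real $\eta$, define
$$i\dot U_s=(h+w_s)U_s,\qquad U_{t_0}=1,\qquad f_s=U_sfU_s^*.$$

**Many particles.** Let $\mathcal U$ be the CAR algebra over $\ell^2(\mathbb Z^d)$, with $a_x=a(e_x)$ and free dynamics $\tau_s(a(\psi))=a(e^{ish}\psi)$. For finite-rank $X$, define $d\Gamma(X)$ by linear extension of $d\Gamma(|\phi\rangle\langle\psi|)=a^*(\phi)a(\psi)$. Put $W_s=d\Gamma(w_s)$.

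The quasi-free state with symbol $0\le\gamma\le1$ is given by
$$\omega_\gamma\big(a^*(\phi_1)\cdots a^*(\phi_m)a(\psi_k)\cdots a(\psi_1)\big)=\delta_{mk}\det[\langle\psi_i,\gamma\phi_j\rangle].$$
The equilibrium state is $\varrho=\omega_f$, and the state at time $t$ is $\rho_t=\omega_{f_t}$.

Let $P_L$ project onto the sites in $[-L,L]^d$. The $a_x$ at these sites generate a full matrix algebra $\mathcal U_L$, whose usual trace we denote by $\operatorname{tr}$. If $\rho$ and $\rho'$ have density matrices $G$ and $G'$ on $\mathcal U_L$, put
$$S_L(\rho|\rho')=\operatorname{tr}G(\ln G-\ln G')\ge0.$$
The *heat production* and the *internal energy increment* are defined in [1, §§3.1–3.2] by
$$Q(t,\eta)=\beta^{-1}\lim_{L\to\infty}S_L(\rho_t|\varrho),\qquad E(t,\eta)=\lim_{L\to\infty}(\rho_t-\varrho)\big(d\Gamma(P_LhP_L)\big).$$
Both vanish for $t\le t_0$. As recalled in [1], $\lim_L S_L$ is Araki's relative entropy; we do not need this fact.

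Write $[B_1,\dots,B_N]=[B_1,[B_2,\dots,[B_{N-1},B_N]\dots]]$ and $\Sigma_k(t)=\{t_0\le s_k\le\dots\le s_1\le t\}$.

**Theorem 1.** *Let $\beta,l>0$ and $t\ge t_0$, and let $V$ be any bounded real potential.*

**(a) First law.** *For every real $\eta$ both limits exist, and*
$$Q(t,\eta)=E(t,\eta)=\operatorname{Tr}h(f_t-f)\in[0,\infty).$$

**(b) Multi-commutator series.** *For every real $\eta$,*
$$Q(t,\eta)=\sum_{k\ge1}\ \sum_{\substack{x,z\in\mathbb Z^d\\|z|\le1}}i^k\,h_{x,x+z}\int_{\Sigma_k(t)}\varrho\Big(\big[\tau_{s_k-t_0}(W_{s_k}),\dots,\tau_{s_1-t_0}(W_{s_1}),\tau_{t-t_0}(a_x^*a_{x+z})\big]\Big)\,d^ks,$$
*and the sums and integrals converge absolutely.*

**(c) Uniform analyticity.** *The map $\eta\mapsto Q(t,\eta)$ extends to an entire function, and $Q(t,0)=\partial_\eta Q(t,0)=0$. For every $r>0$ there is a constant $D$, depending only on $d$, $\mathbf A$ and $r$, such that for all $m\ge2$*
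$$|\partial_\eta^mQ(t,0)|\le D\,m!\,r^{-m}\times\begin{cases}l^d,&l\ge1,\\ l^m,&l\le1.\end{cases}$$

Part (a) is Theorem 3.2 of [1]. Parts (b) and (c) are its Theorem 3.4, which gives (b) only for small $\eta$ and (c) only for some $r$.

One detail of that statement needs correction: its bound has the factor $l^d$ for all $l>0$. Part (c) gives exactly this when $d\le2$. In every dimension it gives this for $l$ bounded away from zero, which includes the regime $l\to\infty$ studied in [1]. For $d\ge3$ the printed bound is false as $l\to0$, as we show in Section 5.

The remaining main assertion of [1] is its Corollary 4.3, the tree-decay bound. We do not need it for Theorem 1, but we reprove it in a stronger form. Let $\mathcal T_N$ be the set of trees on $\{1,\dots,N\}$ in which every vertex other than $1$ has exactly one smaller neighbour.

**Theorem 2.** *Let $N\ge2$ and $B_j=\tau_{s_j}(a^*_{x_j}a_{x_j+z_j})$, where $s_j\in[t_0,t]$ and $|z_j|\le1$. With $c=\exp(2+2de^2(t-t_0))$,*
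$$\|[B_1,\dots,B_N]\|\le(2c)^{N-1}\max_{\Theta\in\mathcal T_N}\prod_{\{i,j\}\in\Theta}e^{-|x_i-x_j|}.$$

This implies [1, Corollary 4.3], which bounds expectation values by a sum over $\mathcal T_N$ with the weights $(1+|x_i-x_j|^{d+\epsilon})^{-1}$.

## 2. Previous proofs and what is new

In [1], the first law is proved by constructing unitaries that implement the perturbation and lie in the domain of the unbounded generator of $\tau$. One then invokes the entropy production formula of Jakšić and Pillet [2], which rests on modular theory; see [3, §12.2] for a recent account. Parts (b) and (c) are proved through a tree expansion of multi-commutators, a decay estimate for $e^{ish}$, and a sum over trees. There are $k!$ trees at order $k$. They cancel the factor $1/k!$ from the time integrals, which forces $\eta$ to be small.

Bru and de Siqueira Pedra later treated interacting fermions using Lieb–Robinson bounds for multi-commutators [4, 5]. That approach is more general and again uses trees. I know of no earlier proof of (b) and (c) that avoids them.

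The proof below replaces this machinery by three observations.

1. Along the interaction-picture flow, the derivative of $S_L$ is the trace of a bounded operator against a finite-rank operator independent of $L$. Strong convergence therefore suffices for the first law.
2. The sum over sites in (b) is controlled by a trace norm, so no spatial decay is needed.
3. The work identity holds for complex $\eta$. Estimating one factor in trace norm and the other in operator norm produces the volume exactly once. Cauchy's inequality then gives (c).

The tools are standard. The calculus of $d\Gamma$ is classical [6] and has been applied to conductivity in disordered lattices in [7]. The form of the local density matrix is well known [8], as is the work identity [9, §5.4.4]. Lewin and Sabin studied one-particle relative entropies through finite-dimensional compressions and proved conservation of a relative free energy for the Hartree flow [10]. One-particle formulas for relative entropy also appear in [11, 12].

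What is new here is the short complete proof, together with the removal of the smallness conditions. The method is specific to free fermions and does not replace [4, 5].

## 3. Proof of Theorem 1

We use three elementary facts.

**(F1)** For finite-rank $X$ and $Y$,
$$\omega_\gamma(d\Gamma(X))=\operatorname{Tr}\gamma X,\qquad \tau_s(d\Gamma(X))=d\Gamma(\alpha_s(X)),\qquad [d\Gamma(X),d\Gamma(Y)]=d\Gamma([X,Y]).$$
For rank-one operators these follow from the definitions and the CAR. They extend by linearity.

**(F2)** If $X,Y,Z$ are bounded and one of them is trace class, then $\operatorname{Tr}X[Y,Z]=\operatorname{Tr}[X,Y]Z$. This trace vanishes if any two of the three operators commute. Both statements are cyclicity of the trace.

**(F3)** Let $X$ be trace class. Then $\sum_x|X_{x+z,x}|\le\|X\|_1$ for each $z$. If $B_L\to B$ strongly with bounded norms, then $\operatorname{Tr}B_LX\to\operatorname{Tr}BX$. Both statements hold for rank-one $X$, the first by Cauchy–Schwarz. They extend by the singular value decomposition.

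### 3.1 The Dyson series

In this subsection $\eta$ is complex. Let $n$ be the number of oriented bonds meeting the cube $[-lR,lR]^d$, so that
$$n\le2d(2lR+3)^d.\tag{1}$$
Put $\sigma=\min(1,l)$ and $b=2R\sup(|\mathbf A|+|\partial_s\mathbf A|)$. A bond meets the cube in a segment of length at most $2R\sigma$, so $|\theta_{xy}|,|\dot\theta_{xy}|\le b\sigma$. Hence every entry of $w_s$ and $\dot w_s$ has modulus at most
$$\kappa=b\sigma|\eta|\,e^{b\sigma|\eta|}.$$
Each of these matrices has at most $n$ nonzero entries, and at most $2d$ in any row or column. Therefore
$$\|w_s\|\le2d\kappa,\qquad \|w_s\|_1\le n\kappa,\qquad\|\dot w_s\|_1\le n\kappa.\tag{2}$$

Fix $t\ge t_0$ and put $v_s=\alpha_{s-t}(w_s)$. Let $\gamma_s$ solve the linear equation
$$\dot\gamma_s=-i[v_s,\gamma_s],\qquad\gamma_{t_0}=f.\tag{3}$$
For real $\eta$ the solution is $\gamma_s=\alpha_{s-t}(f_s)$, as one checks by differentiating. In that case $\gamma_s$ is unitarily equivalent to $f$, and $\gamma_t=f_t$.

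Iterating (3) gives
$$g_s:=\gamma_s-f=\sum_{k\ge1}(-i)^k\int_{\Sigma_k(s)}C_k\,d^ks,\qquad C_k=[v_{s_1},\dots,v_{s_k},f].\tag{4}$$
By (2) and $\|f\|\le1$,
$$\|C_k\|\le(4d\kappa)^k,\qquad\|C_k\|_1\le2n\kappa\,(4d\kappa)^{k-1}.\tag{5}$$
Moreover, $C_k$ vanishes outside $\Sigma_k(t_1)$, which has volume $T^k/k!$. So (4) converges in trace norm, locally uniformly in $\eta$. It follows that $g_s$ is an entire trace-class-valued function of $\eta$, and
$$\|g_s\|\le e^{4dT\kappa}-1.\tag{6}$$
By (3), $g_s$ is also continuously differentiable in $s$ in trace norm.

### 3.2 Proof of (a)

Let $\eta$ be real. By (F1) and (F3),
$$E(t,\eta)=\lim_{L\to\infty}\operatorname{Tr}(P_LhP_L\,g_t)=\operatorname{Tr}hg_t.$$

To compute $Q$, note that $1-2f=\tanh(\beta h/2)$. Hence $\|1-2\gamma_s\|=\tanh(\beta\|h\|/2)<1$, and we may define
$$K_s=2\operatorname{artanh}(1-2\gamma_s),\qquad K_s^L=2\operatorname{artanh}\big(P_L(1-2\gamma_s)P_L\big).$$
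Then $K_{t_0}=\beta h$. The power series of $\operatorname{artanh}$ converges here uniformly in $L$, and each of its terms converges strongly as $L\to\infty$. Thus
$$\|K_s^L\|\le\beta\|h\|,\qquad K_s^L\to K_s\ \text{ strongly}.\tag{7}$$

The density matrix of $\omega_{\gamma_s}$ on $\mathcal U_L$ is
$$G_s=e^{-d\Gamma(K_s^L)}\big/\operatorname{tr}e^{-d\Gamma(K_s^L)}.$$
To see this, take an orthonormal eigenbasis $(\phi_j)$ of $P_L\gamma_sP_L$ on the range of $P_L$, with eigenvalues $\nu_j\in(0,1)$. Then $K_s^L\phi_j=\ln\frac{1-\nu_j}{\nu_j}\,\phi_j$. So $G_s$ is the product state in which the mode $\phi_j$ is occupied with probability $\nu_j$. On normally ordered monomials in these modes, this state agrees with the determinant formula defining $\omega_{\gamma_s}$.

Now differentiate the relative entropy. Since $\operatorname{tr}\dot G_s=0$, the normalising constants drop out. By (F1), $\operatorname{tr}\dot G_s\,d\Gamma(X)=\operatorname{Tr}\dot\gamma_sX$ for every $X=P_LXP_L$. Hence
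$$\frac{d}{ds}S_L(\omega_{\gamma_s}|\varrho)=\operatorname{tr}\dot G_s(\ln G_s-\ln G_{t_0})=\operatorname{Tr}\big(K^L_{t_0}-K^L_s\big)\dot\gamma_s.$$
Integrate from $t_0$ to $t$ and let $L\to\infty$. By (7), (F3) and dominated convergence,
$$\lim_{L\to\infty}S_L(\rho_t|\varrho)=\int_{t_0}^t\operatorname{Tr}(\beta h-K_s)\dot\gamma_s\,ds.$$
Since $K_s$ commutes with $\gamma_s$, (F2) gives $\operatorname{Tr}K_s\dot\gamma_s=-i\operatorname{Tr}K_s[v_s,\gamma_s]=0$. The limit is therefore $\beta\operatorname{Tr}hg_t$. It is finite because $g_t$ is trace class, and nonnegative because each $S_L$ is. ∎

### 3.3 Proof of (b)

The state $\varrho$ is $\tau$-invariant, so we may apply $\tau_{t_0-t}$ to the multi-commutator in (b). By (F1) and $k$ applications of (F2), its expectation is
$$\operatorname{Tr}\Big(f\,\big[v_{s_k},\dots,v_{s_1},|e_x\rangle\langle e_{x+z}|\big]\Big)=(-1)^k(C_k)_{x+z,x}.$$
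By (F3) and (5), the series with absolute values inside the integrals is at most
$$(2d+1)\|h\|\sum_{k\ge1}\frac{T^k}{k!}\,2n\kappa\,(4d\kappa)^{k-1}<\infty.$$
Finally, $\sum_{x,\,|z|\le1}h_{x,x+z}(C_k)_{x+z,x}=\operatorname{Tr}hC_k$. So by (4) and (a), the series sums to $\operatorname{Tr}hg_t=Q(t,\eta)$. ∎

### 3.4 Proof of (c)

By (a) and Section 3.1, $\eta\mapsto\operatorname{Tr}hg_t$ is an entire extension of $Q$. To bound it uniformly in $V$, we eliminate the factor $h$.

Let $\eta\in\mathbb C$. We have $\dot v_s=i[h,v_s]+\alpha_{s-t}(\dot w_s)$. By (3) and (F2),
$$\frac{d}{ds}\operatorname{Tr}(h+v_s)g_s=-i\operatorname{Tr}[h,v_s]\gamma_s+i\operatorname{Tr}[h,v_s]g_s+\operatorname{Tr}\alpha_{s-t}(\dot w_s)g_s.$$
The first two terms add up to $-i\operatorname{Tr}[h,v_s]f$, which vanishes because $h$ and $f$ commute. Since $g_{t_0}=0$ and $v_t=w_t$, integration gives the work identity
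$$Q(t,\eta)=\int_{t_0}^t\operatorname{Tr}\alpha_{s-t}(\dot w_s)g_s\,ds-\operatorname{Tr}w_tg_t.$$
The integrand vanishes for $s>t_1$. So (2) and (6) yield
$$|Q(t,\eta)|\le(1+T)\,n\,\kappa\,\big(e^{4dT\kappa}-1\big)\qquad(\eta\in\mathbb C).\tag{8}$$
The right side does not depend on $V$, $\beta$ or $t$. It is $O(|\eta|^2)$ as $\eta\to0$, so $Q(t,0)=\partial_\eta Q(t,0)=0$.

On the circle $|\eta|=r/\sigma$ we have $\kappa=\kappa_r:=bre^{br}$. There, (1) and (8) give $|Q|\le D\max(1,l)^d$, where
$$D=2d(2R+3)^d(1+T)\,\kappa_r\big(e^{4dT\kappa_r}-1\big).$$
Cauchy's inequality gives
$$|\partial_\eta^mQ(t,0)|\le D\,m!\,r^{-m}\min(1,l)^m\max(1,l)^d.$$
This proves (c) and completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

Expand $e^{ish}$ in a Dyson series in $J$ around the diagonal operator $2d+V$. This is the usual way to obtain bounds independent of on-site terms; compare [13]. The $k$-th term has norm at most $(2d|s|)^k/k!$, and its $(x,y)$ entry vanishes when $k<|x-y|$. Therefore
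$$|(e^{ish})_{xy}|\le\sum_{k\ge0}e^{2(k-|x-y|)}\frac{(2d|s|)^k}{k!}=e^{2de^2|s|-2|x-y|}.$$
We have $B_j=d\Gamma(X_j)$, where $X_j=|\phi_j\rangle\langle\psi_j|$ with the unit vectors $\phi_j=e^{is_jh}e_{x_j}$ and $\psi_j=e^{is_jh}e_{x_j+z_j}$. The last estimate gives
$$|\langle\psi_i,\phi_j\rangle|\le c\,e^{-2|x_i-x_j|}.$$

By (F1), $[B_1,\dots,B_N]=d\Gamma([X_1,\dots,X_N])$. The inner commutator is a signed sum of $2^{N-1}$ products
$$X_{p_1}\cdots X_{p_N}=\Big(\prod_{i<N}\langle\psi_{p_i},\phi_{p_{i+1}}\rangle\Big)\,|\phi_{p_1}\rangle\langle\psi_{p_N}|,$$
where the permutation $p$ increases up to the entry $N$ and then decreases. Writing $\ell(p)=\sum_{i<N}|x_{p_i}-x_{p_{i+1}}|$, we obtain
$$\|[B_1,\dots,B_N]\|\le(2c)^{N-1}\max_p e^{-2\ell(p)}.$$

Rotate $p$ cyclically so that it starts with $N$. The resulting sequence $p'$ decreases down to $1$ and then increases. Read as a path, it is therefore a tree in $\mathcal T_N$. Its only possible new edge is $\{p_N,p_1\}$, and $|x_{p_N}-x_{p_1}|\le\ell(p)$ by the triangle inequality. Hence $\ell(p')\le2\ell(p)$, so $e^{-2\ell(p)}\le e^{-\ell(p')}$. This is the claimed bound. ∎

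## 5. The case of small $l$

We show that the factor $l^2$ in Theorem 1(c), for $m=2$ and $l\le1$, cannot be improved. In particular it cannot be replaced by $l^d$ when $d\ge3$.

Take $V=0$. Let $\mathbf A$ be smooth with spatial support in $(-1,1)^d$, and with nonzero integral along some bond at some time. For $l\le1$ only bonds at the origin carry a phase. A change of variables shows that their phases are $l$ times those at scale $1$. Displaying the scale as a subscript, we get $Q_l(t,\eta)=Q_1(t,l\eta)$, and so
$$\partial_\eta^2Q_l(t,0)=l^2\,\partial_\eta^2Q_1(t,0).$$

It remains to find $t$ with $\partial_\eta^2Q_1(t,0)>0$. Take $l=1$ and put $j_s=\partial_\eta w_s|_{\eta=0}$. This operator has finite rank and is nonzero for some $s$. By (4),
$$\partial_\eta f_t|_{\eta=0}=-i\,\alpha_{-t}\Big(\int_{t_0}^t\alpha_s([j_s,f])\,ds\Big).$$
If this vanished for all $t$, every $j_s$ would commute with $f$, and hence with $h$. The range of a nonzero $j_s$ would then be a finite-dimensional invariant subspace of $h$. This is impossible, since the discrete Laplacian has no eigenvalues.

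So there are $t,x,y$ and $\delta>0$ such that $|(\rho_t-\varrho)(a_x^*a_y)|\ge\delta|\eta|$ for all small real $\eta$. Pinsker's inequality [14] states that
$$\operatorname{tr}G(\ln G-\ln G')\ge\tfrac12\|G-G'\|_1^2$$
for density matrices $G,G'$. Applying it in every box containing $x$ and $y$ gives $\beta Q_1(t,\eta)\ge\delta^2\eta^2/2$. Hence $\partial_\eta^2Q_1(t,0)>0$. ∎
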